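# A necessary and sufficient condition for coincidences between homological densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb, Wolfson and Wood showed that the limiting homological densities of spaces of 0-cycles on an even-dimensional manifold depend only on the product $N=mn$, provided all $N$-fold compactly supported cup products vanish. We determine exactly when this conclusion holds: the equation $a^N=0$ in compactly supported cohomology must have the expected codimension. This gives coincidences for many manifolds with nonzero products, including all smooth affine varieties of even complex dimension. It also shows that the conclusion fails for every closed orientable manifold of even dimension.

## 1. Results

Throughout, $X$ is a connected smooth manifold without boundary, of even dimension $D\ge2$, with real orientation local system $o$. We assume that $H^*(X;\mathbb R)$ and $H^*(X;o)$ are finite-dimensional. We write $P(\cdot)$ for Poincaré series.

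A *pattern of size* $N\ge 2$ is a tuple $\mathbf n=(n_1,\dots,n_m)$ of positive integers with sum $N$. Let
$$Z^{\mathbf d}_{\mathbf n}(X)\subset \operatorname{Sym}^{\mathbf d}X=\prod_{i=1}^m\operatorname{Sym}^{d_i}X$$
be the space of coloured 0-cycles in which no point has multiplicity at least $n_i$ in colour $i$ for every $i$. Its *limiting homological density* is
$$\delta_{\mathbf n}=\lim_{\mathbf d\to\infty}\frac{P(Z^{\mathbf d}_{\mathbf n}(X))}{P(\operatorname{Sym}^{\mathbf d}X)}\in\mathbb Z[[t]].$$
The spaces of [FWW] correspond to the patterns $(n^m)=(n,\dots,n)$.

Put $A=H_c^*(X;o)$ and $B=H_c^*(X;o^{\otimes N})$, and let $\mu:A^{\otimes N}\to B$ be the cup product.

### Previous results

Farb, Wolfson and Wood [FWW, Theorem 1.2] proved that if $X$ is orientable and $\mu=0$, then all the $\delta_{(n^m)}$ with $mn=N$ agree. They found that this fails for the punctured torus with $N=2$.

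Ho [Ho] treated arbitrary patterns. He proved that a derived quotient of algebras always depends only on $N$, but passing to Poincaré series again requires a vanishing hypothesis. Ho and Randal-Williams [RW, Appendix A] gave a Koszul model that allows non-orientable $X$, and deduced the coincidence when $\mu=0$.

To my knowledge, $\mu=0$ is the best previously known sufficient condition, and no general necessary condition was known. Odd dimensions behave differently; see Remark 5.

### New results

Define
$$\rho=\operatorname{rank}\mu,\qquad \kappa=\operatorname{codim}\{a\in A^{\rm even}\otimes\mathbb C: a^N=0\},$$
where the codimension is taken in $A^{\rm even}\otimes\mathbb C$. This cone is cut out by at most $\rho$ equations, so $\kappa\le\rho$. The earlier hypothesis is the case $\rho=0$.

**Theorem 1.** *For every $X$ and every $N\ge2$, the following are equivalent.*

- (a) $\kappa=\rho$.
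- (b) *All patterns of size $N$ have the same density.*
- (c) *All the $\delta_{(n^m)}$ with $mn=N$ agree.*
- (d) $\delta_{(N)}=\delta_{(1^N)}$.

*If these hold, put $\beta_j=\dim B^j$ and $r_j=\dim(\operatorname{im}\mu)^j$. The common density is*
$$\prod_{j\text{ even}}(1-t^{DN-j})^{r_j}\,(1+t^{DN-j-1})^{\beta_j-r_j}\prod_{j\text{ odd}}(1-t^{DN-j-1})^{-\beta_j}.\tag{1}$$

Here are some cases that go beyond $\mu=0$.

1. Let $X$ be a smooth affine variety of complex dimension $r$. Then $A^j=0$ for $j<r$, so only $N=2$ is at issue, and $\mu$ is the intersection form on $A^r$. If $r$ is even, the form is symmetric, so $\kappa=\rho\le 1$ and **all coincidences hold for all $N\ge2$**. If $r$ is odd, then $\kappa=0$, and the coincidence for $N=2$ holds exactly when the form vanishes.

2. Let $X=((\mathbb{CP}^1)^N\setminus\mathrm{pt})\times\mathbb{CP}^k$. The equation $a^N=0$ reads $p_1\cdots p_N=0$ with $p_i\in\mathbb C[h]/(h^{k+1})$. It defines a union of linear spaces of codimension $k+1$. Thus $\kappa=\rho=k+1$, and $\rho$ can be arbitrarily large.

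3. Let $X=(\mathbb{HP}^3\#(S^6\times S^6))\setminus\mathrm{pt}$, and let $q$ generate $A^4$. In the obvious coordinates, $a^2=x^2q^2+2(xy+z_1z_2)q^3$ and $a^3=x^3q^3$. So (a) holds for every $N\geq 2$, whereas $\mu=0$ requires $N\ge4$.

Say that $\mathbf n'$ *refines* $\mathbf n$ if $\mathbf n$ is obtained by grouping the entries of $\mathbf n'$ and summing each group.

**Theorem 2.** *Let $X$ be orientable.*

- (i) *If $X$ is closed, then $\delta_{\mathbf n'}\ne\delta_{\mathbf n}$ whenever $\mathbf n'$ refines $\mathbf n$ and has more entries.*
- (ii) *If some product of $N+2$ elements of $A$ is nonzero, then $\delta_{\mathbf n}\neq\delta_{(N)}$ for every pattern $\mathbf n\ne(N)$ of size $N$.*

So the threshold on $N$ in [FWW] can be lowered by at most two for a given manifold, and Example 3 attains this bound.

Finally, (d) cannot be replaced by an arbitrary single coincidence.

**Theorem 3.** *There is an orientable 18-manifold with $\delta_{(4)}=\delta_{(2,2)}\ne\delta_{(1,1,1,1)}$.*

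Section 2 reproves the known Koszul model in the generality we need. Section 3 turns equality of densities into a lifting problem for cocycles. The main new step is Proposition 8, which says that minimal non-Koszul syzygies never survive full polarization.

Tensor products, symmetric algebras and permutations follow the Koszul sign rule.

## 2. The Koszul model

Let $\widetilde V=A^\vee$, with $(A^j)^\vee$ placed in degree $D-j$. By Poincaré duality, $\widetilde V\cong H^*(X;\mathbb R)$. Write $\widetilde V=\mathbb Rv\oplus V$, where $v=\int_X$ has degree $0$ and $V$ is positively graded. Put $R=\operatorname{Sym}V$.

Let $W=B^\vee$, with $(B^j)^\vee$ in degree $DN-j-1>0$. The dual of $\mu$ is a degree one map
$$F:W\to\widetilde V^{\otimes N}$$
whose values are symmetric tensors. Take a copy $\widetilde V_i=\mathbb Rv_i\oplus V_i$ for each colour. Let $F_{\mathbf n}(w)$ be the image of $F(w)$ in $\bigotimes_i\operatorname{Sym}^{n_i}\widetilde V_i$.

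Explicitly, choose a homogeneous basis $e_\alpha$ of $A$, with dual basis $x_{\alpha,i}$ of $\widetilde V_i$. The element $a_i=\sum_\alpha e_\alpha\otimes x_{\alpha,i}$ is even, and
$$F_{\mathbf n}(w)=(w\otimes1)(a_1^{n_1}\cdots a_m^{n_m}).\tag{2}$$
Define a differential graded algebra by
$$K_{\mathbf n}=\operatorname{Sym}W\otimes R^{\otimes m},\qquad dV_i=0,\qquad dw=F_{\mathbf n}(w)\big|_{v_1=\dots=v_m=1}.$$

**Proposition 4.** *The limit $\delta_{\mathbf n}$ exists and equals $P(H(K_{\mathbf n}))/P(R)^m$.*

Versions of this appear in [Kn], [Ho] and [RW]. The proof below uses Banerjee's idea of an alternating inclusion–exclusion resolution [Ba]; see also [DH].

*Proof.* **Step 1: a resolution.** Let $E$ be a set with $d_i$ elements of colour $i$. Put $G=\prod S_{d_i}$ and $Y=X^E$. Since $D$ is even, the orientation sheaf of $Y$ is $\mathcal O=o^{\boxtimes E}$, with $G$ permuting the factors without signs.

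A *block* is a subset of $E$ with exactly $n_i$ elements of each colour $i$. For a set $\sigma$ of pairwise disjoint blocks, let $Y_\sigma\subset Y$ be the closed submanifold on which the coordinates within each block agree. Put $\widetilde Z=Y\setminus\bigcup_bY_{\{b\}}$, with inclusion $\iota:\widetilde Z\to Y$. Then $\widetilde Z/G=Z^{\mathbf d}_{\mathbf n}(X)$.

Consider the equivariant complex of sheaves on $Y$
$$\mathcal C^k=\bigoplus_{|\sigma|=k}\Lambda^k(\mathbb R^\sigma)\otimes\mathcal O|_{Y_\sigma}.$$
Its differential is the sum, over blocks $b$ disjoint from those of $\sigma$, of wedging with $b$ and restricting.

We claim that $\iota_!\mathcal O\to\mathcal C^\bullet$ is a quasi-isomorphism on the $G_x$-invariants of the stalk at each $x\in Y$. The stabilizer $G_x$ acts trivially on $\mathcal O_x$. Call $p\in X$ *bad* if all coordinates of $x$ in some block equal $p$.

If two blocks of $\sigma$ sit at the same point, an element of $G_x$ swaps them and acts by $-1$. The orbit of $\sigma$ then contributes no invariants. The remaining orbits correspond to sets of bad points, and each contributes one line. So the invariant complex is the exterior algebra on the elements $s_p=\sum_{b\text{ at }p}b$, with differential $(\sum_p s_p)\wedge-$. It is acyclic if there is a bad point, and is $\mathbb R$ otherwise. This proves the claim.

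Pushing forward to $Y/G$ and taking invariants is exact, and its stalks are the invariants just computed. Hence
$$H_c^*(\widetilde Z;\mathcal O)^G\cong\mathbb H_c^*(Y;\mathcal C^\bullet)^G.\tag{3}$$

**Step 2: only the cup product matters.** Given complexes $U,U'$ and a symmetric chain map $\nu:U^{\otimes N}\to U'$, put
$$C(U,U',\nu)=\bigoplus_\sigma (U'[-1])^{\otimes\sigma}\otimes U^{\otimes(E\setminus\bigcup\sigma)}.$$
The differential is the internal one plus the sum, over blocks $b\subset E\setminus\bigcup\sigma$, of $\nu$ applied to the factors indexed by $b$. This is a functor to complexes of $G$-representations. It preserves quasi-isomorphisms, by the finite filtration by $|\sigma|$.

Take the compactly supported forms $U=\Omega_c^*(X;o)$ and $U'=\Omega^*_c(X;o^{\otimes N})$, with $\nu$ the wedge product. Resolve each $\mathcal O|_{Y_\sigma}$ by the de Rham complex of $Y_\sigma$. External products of forms are quasi-isomorphisms, and they turn $\nu$ into restriction to a diagonal. So $C(U,U',\nu)^G$ computes (3).

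Choose chain maps $\lambda:A\to U$ and $\eta:U'\to B$ inducing the identity on cohomology. Then $\eta\nu\lambda^{\otimes N}=\mu$, so there are quasi-isomorphisms of triples
$$(U,U',\nu)\longleftarrow(A,U',\nu\lambda^{\otimes N})\longrightarrow(A,B,\mu).$$
Thus $C(A,B,\mu)^G$ also computes (3).

**Step 3: dualizing and stabilizing.** By Poincaré duality on $\widetilde Z$ and transfer, the dual complex, regraded by $j\mapsto D|E|-j$, computes $H^*(Z^{\mathbf d}_{\mathbf n}(X))$. The dual of invariants is coinvariants, and $G$ is transitive on the $\sigma$ of each size. So this dual is
$$\bigoplus_k\operatorname{Sym}^kW\otimes\bigotimes_i\operatorname{Sym}^{d_i-kn_i}\widetilde V_i,$$
with differential the derivation $w\mapsto F_{\mathbf n}(w)$.

Give $W$ weight $\mathbf n$, and give $V_i$ the $i$-th unit vector as weight. Setting all $v_i=1$ identifies this complex with the span of the monomials of weight at most $\mathbf d$ in $K_{\mathbf n}$. A monomial of degree at most $j$ has weight at most $j\mathbf n$. Hence $P(Z^{\mathbf d}_{\mathbf n}(X))\to P(H(K_{\mathbf n}))$. Finally, $H^*(\operatorname{Sym}^dX)\cong\operatorname{Sym}^d\widetilde V$, so $P(\operatorname{Sym}^{\mathbf d}X)\to P(R)^m$. ∎

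**Remark 5 (odd dimensions).** For orientable manifolds of odd dimension $D\geq3$, one has $\delta_{(n^m)}=1$ when $n\ge2$. The case $n=1$ is different (compare [RW, §A.2]) and must be excluded from the odd-dimensional statements of [FWW].

Indeed, the $Y_{\{b\}}$ have codimension $c=D(N-1)$, meet in codimension at least $c+D$, and are permuted transitively. For $n=1$ the stabilizers preserve their coorientations. So $H^j(\operatorname{Sym}^{\mathbf d}X,Z^{\mathbf d}_{\mathbf n})$ is $0$ for $j<c$ and $\mathbb R$ for $j=c$. If $\mu=0$, this class maps to zero in $H^c(\operatorname{Sym}^{\mathbf d}X)$. The ratio of Poincaré series is then $1+t^{c-1}+\cdots$, rather than $1$. We do not consider odd dimensions further.

## 3. Merging colours

Suppose that $\mathbf n'$, with $m'$ entries, refines $\mathbf n$. Identifying the variables of merged colours sends $F_{\mathbf n'}(w)$ to $F_{\mathbf n}(w)$. This defines a surjection of differential graded algebras
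$$\pi:K_{\mathbf n'}\to K_{\mathbf n}.$$

**Lemma 6.** *We have $\delta_{\mathbf n}=\delta_{\mathbf n'}$ if and only if $H(\pi)$ is surjective. Otherwise, $\delta_{\mathbf n}-\delta_{\mathbf n'}$ and $P(\operatorname{coker}H(\pi))$ have the same lowest-order term.*

*Proof.* The kernel of $\pi$ is generated by the space of cocycles
$$L=\ker(V^{\oplus m'}\to V^{\oplus m})\cong V^{\oplus(m'-m)}.$$
Filter $K_{\mathbf n'}$ by powers of this ideal. The filtration is finite in each degree, and its spectral sequence has
$$E_1=\operatorname{Sym}L\otimes H(K_{\mathbf n}).$$
By Proposition 4,
$$P(E_1)-P(E_\infty)=P(R)^{m'}(\delta_{\mathbf n}-\delta_{\mathbf n'}).$$

A class $1\otimes z$ is a permanent cycle exactly when $z\in\operatorname{im}H(\pi)$. In that case all of $\operatorname{Sym}L\otimes z$ consists of permanent cycles. So the spectral sequence degenerates if $H(\pi)$ is surjective.

Otherwise let $j$ be the first degree in which $H(\pi)$ is not surjective. Since $L$ is positively graded, the only nonzero differentials leaving total degree at most $j$ start from $1\otimes H^j(K_{\mathbf n})$. Hence $P(E_1)-P(E_\infty)$ begins with $\dim\operatorname{coker}H^j(\pi)\cdot t^j$. ∎

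Because $\pi$ is surjective, coboundaries lift to coboundaries. So if $[z]\in\operatorname{im}H(\pi)$, then $z$ itself lifts to a cocycle. If $z$ is linear in $W$, the lift can be chosen linear in $W$.

## 4. Proof of Theorem 1 when $X$ is noncompact or non-orientable

In this case $A^0=0$. Any product involving $A^D$ therefore vanishes, and $F(W)\subset V^{\otimes N}$. We call polynomial degree in the variables $V$ the *length*. Write $R_k$ for the part of $R$ of length $k$, and $R_+$ for the part of positive length.

Choose a graded splitting $W=W_0\oplus W_1$ with $W_0=\ker F$. Then
$$K_{\mathbf n}=\operatorname{Sym}W_0\otimes J_{\mathbf n},\qquad J_{\mathbf n}=\operatorname{Sym}W_1\otimes R^{\otimes m}.$$
Let $w_1,\dots,w_\rho$ be a homogeneous basis of $W_1$, and put
$$f_c=F_{(N)}(w_c)\in R_N,\qquad \hat f_c=F_{(1^N)}(w_c)\in R^{\otimes N}.$$
The $f_c$ are linearly independent, since symmetric tensors inject into $\operatorname{Sym}^NV$.

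Let $I=(f_1,\dots,f_\rho)\subset R$. Let $H_k$ be the part of $H(J_{(N)})$ with $k$ factors from $W_1$. Thus $H_0=R/I$, and $H_1$ is the module of syzygies of the $f_c$ modulo the Koszul syzygies.

**Lemma 7.**

- (i) *If $H_1$ vanishes in degrees below $j$, then each $H_k$ with $k\ge2$ vanishes in degrees at most $j$. In particular, $H_1=0$ implies $H_k=0$ for all $k>0$.*
- (ii) *$H_1=0$ if and only if $\kappa=\rho$. In that case all $f_c$ have even degree.*

*Proof.* (i) Let $C$ be the free graded-commutative algebra on generators $y_c$ of degree $|f_c|\ge2$, acting on $R$ through $y_c\mapsto f_c$. The complex $\operatorname{Sym}W_1\otimes C$, with $dw_c=y_c$, is a free resolution of $\mathbb R$. So $H_k$ is $\operatorname{Tor}^C_k(\mathbb R,R)$ with degrees lowered by $k$. In a minimal free resolution of $R$ over $C$, the lowest degree of a generator rises by at least two at each stage. This gives (i).

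(ii) We first show that either condition forces all $f_c$ to be even.

Suppose $H_1=0$. Then $R$ is free over $C$. Let $(p,q)$ and $(p',q')$ count the even and odd generators of $R$ and $C$ respectively. Taking Hilbert series with respect to length gives
$$\frac{(1+s)^q}{(1-s)^p}=\frac{(1+s^N)^{q'}}{(1-s^N)^{p'}}\,h(s),$$
where $h$ is the series of $R/I$. The only possible pole of $h$ is $s=1$, because $R/I$ is a finite module over the polynomial ring $\bar R=\operatorname{Sym}V^{\rm even}$. The left side is nonzero at $s=e^{\pi i/N}$, since $N\geq 2$. Hence $q'=0$.

Let $\bar f_c\in\bar R$ be obtained by setting the odd variables to zero. By (2), these are the equations of the cone $a^N=0$. If $f_c$ is odd, then $\bar f_c=0$ and so $\kappa<\rho$.

We may therefore assume all $f_c$ even. Then $H_k=H_k(f;R)$ is ordinary Koszul homology. By the standard criterion for homogeneous regular sequences [BH, §§1.6, 2.1], $\kappa=\rho$ holds exactly when $H_k(\bar f;\bar R)=0$ for all $k>0$.

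The ring $R$ has a finite filtration by ideals whose successive quotients are shifted copies of $\bar R$. So vanishing for $\bar R$ implies vanishing for $R$. Conversely, suppose $k>0$ is maximal with $H_k(\bar f;\bar R)\ne0$. Let $R'\cong\bar R$ be the smallest nonzero ideal of the filtration. Then $H_{k+1}(f;R/R')=0$, so $H_k(f;R')\neq0$ injects into $H_k(f;R)$. By (i), $H_1\ne0$. ∎

**Proposition 8.** *Every class in $H_1$ that lifts to $H(J_{(1^N)})$ lies in $R_+H_1$.*

*Proof.* Represent the class by $z=\sum_cw_cg_c$. We may assume that $z$ is homogeneous in both degree and length.

Let $T=(R^{\otimes N})^{S_N}$, graded by length. Each $\hat f_c$ lies in $T$, and the merging map $\pi:R^{\otimes N}\to R$ is $S_N$-invariant. Averaging a cocycle lifting $z$ gives elements $\hat g_c\in T$ with
$$\sum_c\hat f_c\hat g_c=0,\qquad\pi(\hat g_c)=g_c.\tag{4}$$

**Step 1: a square-zero quotient of $T$.** For $0\le s\le N$, let $\pi_s:R^{\otimes N}\to R$ be the algebra map that identifies the variables of the first $s$ colours and kills the others. For $g\in T_l$ with $1\le l\le N$, symmetry gives
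$$\pi_s(g)=p_g(s):=\sum_{k=1}^l\binom sk\pi(g_{[k]}).$$
Here $g_{[k]}$ is the sum of the terms of $g$ involving exactly the colours $1,\dots,k$. The polynomial $p_g$ has degree at most $l$ in $s$ and has no constant term.

Suppose $g,g'\in T$ have positive lengths with sum $N$. Then $p_{gg'}=p_gp_{g'}$, since both sides have degree at most $N$ and agree at $s=0,\dots,N$. It follows that $p'_{gg'}(0)=0$. On the other hand, $p_{\hat f_c}(s)=\binom sNf_c$, whose derivative at zero is $(-1)^{N-1}f_c/N$.

Let $Q=\mathbb R\oplus R_N$, with the product of any two elements of $R_N$ set to zero. Define $\epsilon:T\to Q$ to be the identity on $T_0$, the map $g\mapsto(-1)^{N-1}Np_g'(0)$ on $T_N$, and zero in all other lengths. By the previous paragraph, $\epsilon$ is an algebra homomorphism and $\epsilon(\hat f_c)=f_c$.

**Step 2: each $g_c$ lies in $I$.** For $x\in V$, write $x^{(i)}$ for its copy of colour $i$. The substitution $x^{(i)}\mapsto x\otimes1+1\otimes x^{(i)}$ is $S_N$-equivariant, so it gives an algebra map $T\to R\otimes T$. Composing with $1\otimes\epsilon$ gives an algebra map $\Psi:T\to R\otimes Q$ with
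$$\Psi(\hat f_c)=f_c\otimes1+1\otimes f_c,\qquad\Psi(\hat g_c)=g_c\otimes1+\gamma_c,$$
for some $\gamma_c\in R\otimes R_N$. Apply $\Psi$ to (4) and take the component in $R\otimes R_N$:
$$\sum_c\pm\, g_c\otimes f_c=-\sum_c(f_c\otimes1)\gamma_c\in I\otimes R_N.$$
The $f_c$ are linearly independent, so every $g_c$ lies in $I$.

**Step 3: Euler's identity.** This step is a graded-commutative form of the theorem of Ferrand and Vasconcelos on free conormal modules [Va]. We prove it directly.

Write $g_c=\sum_ef_eh_{ce}$, with all $h_{ce}$ of a common length $l\ge0$. Then $\sum_{c,e}f_cf_eh_{ce}=dz=0$. Let $x_\alpha$ be a homogeneous basis of $V$, with left partial derivatives $\partial_\alpha$. Put
$$z_\alpha=\sum_{c,e}\Big((-1)^{|f_c|-|x_\alpha|}(\partial_\alpha f_c)\,w_eh_{ce}+(-1)^{|x_\alpha||f_c|}\,w_c\,\partial_\alpha(f_eh_{ce})\Big).$$
By the Leibniz rule, $dz_\alpha=\partial_\alpha\big(\sum f_cf_eh_{ce}\big)=0$. Euler's identity and $|f_c|=|w_c|+1$ give
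$$\sum_\alpha(-1)^{|x_\alpha|}x_\alpha z_\alpha=N\sum_{c,e}(-1)^{|f_c|}f_cw_eh_{ce}+(N+l)z.$$
Moreover,
$$d(w_cw_eh_{ce})=f_cw_eh_{ce}-(-1)^{|f_c|}w_cf_eh_{ce},$$
so $\sum_{c,e}(-1)^{|f_c|}f_cw_eh_{ce}$ is cohomologous to $z$. Therefore
$$(2N+l)[z]=\sum_\alpha(-1)^{|x_\alpha|}x_\alpha[z_\alpha]\in R_+H_1.\qquad∎$$

**Corollary 9.** *Suppose $\kappa<\rho$, and let $j$ be the lowest degree of $H_1\neq0$. Then*
$$\delta_{(N)}-\delta_{(1^N)}=(\dim H_1^j)\,t^j+O(t^{j+1}).$$

*Proof.* All of $\operatorname{Sym}W_0\otimes H_0$ lies in the image of $H(\pi)$. By Lemma 7(i), the only other part of $H(K_{(N)})$ in degrees at most $j$ is $H_1^j$. Since $R_+H_1$ vanishes in degree $j$, Proposition 8 shows that no nonzero element of $H_1^j$ lifts. Apply Lemma 6. ∎

As a check, take the punctured torus with $N=2$. There is one form, $f=\xi_1\xi_2$ with $|\xi_i|=1$, and the lowest syzygies are $w\xi_1$ and $w\xi_2$. The corollary gives a difference of $2t^2+\cdots$, in agreement with [FWW, Remark 1.6].

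*Proof of Theorem 1 in the present case.* The implications (b)⇒(c)⇒(d) are immediate, and Corollary 9 gives (d)⇒(a).

Assume (a). By Lemma 7, $H(K_{(N)})=\operatorname{Sym}W_0\otimes R/I$. This algebra is generated by $W_0$ and $V$, which lift to cocycles in every $K_{\mathbf n}$. Lemma 6 gives (b). The Koszul complex of the even elements $f_c$ resolves $R/I$, so
$$\delta_{(N)}=P(\operatorname{Sym}W_0)\prod_c(1-t^{|f_c|}).$$
This is formula (1). ∎

## 5. Proof of Theorem 2, and the closed orientable case of Theorem 1

Let $X$ be oriented, so that $B=A$. For $e\in A$, let $w(e)\in W$ be the functional $e'\mapsto\int ee'$. We take the basis $e_\alpha$ to contain the class $\omega\in A^D$ with $\int\omega=1$, and also $1$ if $X$ is closed. We set all $v_i=1$.

We first construct a cocycle in $K_{\mathbf n}$. In $A\otimes R^{\otimes m}$, put $f=\prod a_i^{n_i}$ and $p=\prod a_i$. Let $\theta$ be the derivation that multiplies $A^j\otimes R^{\otimes m}$ by $j$. Define $h_\alpha\in R^{\otimes m}$ by
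$$h=Dp-\sum_i(n_i+1)\,\theta(a_i)\prod_{k\ne i}a_k=\sum_\alpha e_\alpha\otimes h_\alpha.$$
Then $hf=Dpf-\theta(pf)$, which has integral zero. By (2), the element
$$z=\sum_\alpha w(e_\alpha)h_\alpha\tag{5}$$
satisfies $dz=\int hf=0$.

### Proof of Theorem 2(i)

By Lemma 6, it suffices to show that $z$ does not lift to a cocycle of $K_{\mathbf n'}$. By Poincaré duality, the $w(e_\alpha)$ form a basis of $W$. Let $u_i\in V_i$ be the variable dual to $1\in A^0$. The coefficient of $w(1)$ in $z$ is $Du_1\cdots u_m$.

Suppose that $\sum_\alpha w(e_\alpha)g_\alpha$ is a cocycle lifting $z$. Set all variables except $u_1,\dots,u_{m'}$ to zero. Then $a_k$ becomes $u_k+\omega$, and $\prod_k a_k^{n'_k}$ becomes
$$\Big(\prod_ku_k^{n_k'-1}\Big)\big(u_1\cdots u_{m'}+\Sigma\,\omega\big),\qquad\Sigma=\sum_kn'_k\prod_{l\ne k}u_l.$$
Let $\bar g_1$ and $\bar g_\omega$ be the specialized coefficients of $w(1)$ and $w(\omega)$. The cocycle condition gives
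$$\Sigma\,\bar g_1+u_1\cdots u_{m'}\,\bar g_\omega=0.$$
No $u_k$ divides $\Sigma$, so $u_1\cdots u_{m'}$ divides $\bar g_1$. Every term of $\pi(\bar g_1)$ therefore has length at least $m'>m$. This contradicts $\pi(\bar g_1)=Du_1\cdots u_m$. ∎

### End of the proof of Theorem 1

Let $X$ be closed and orientable. By Theorem 2(i), conditions (b), (c) and (d) all fail. Condition (a) fails too: $\rho=\dim A$ because $A$ is unital, while the cone $a^N=0$ contains the line $\mathbb C\omega$. ∎

### Proof of Theorem 2(ii)

By (i), we may assume $X$ noncompact. Then $F(w(\omega))=0$. Take (5) for the pattern $(N)$ and omit its $\omega$-term. This gives a cocycle
$$z=\sum_{e_\alpha\ne\omega}\big(D-(N+1)|e_\alpha|\big)\,w(e_\alpha)\,x_\alpha\in W\otimes V.$$

We claim that $(F\otimes1)z\ne0$. Choose homogeneous classes with $c_1\cdots c_{N+2}\ne0$. After multiplying $c_1$ by a class in $H^*(X)$, we may assume that this product has nonzero integral. Then $F(w(c_1))$ and $F(w(c_1c_2))$ are both nonzero. Since $A^0=0$, the classes $c_1$ and $c_1c_2$ have different degrees. At least one of these degrees is not $D/(N+1)$, which proves the claim.

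Suppose that $z$ lifts to a cocycle of $K_{\mathbf n}$, where $m\ge2$. Here the differential preserves the weights from Section 2, because $F$ does not involve $v$. So the lift may be taken to be a sum of cocycles $z_i\in W\otimes V_i$.

Fix $i$ and put $\tau=(F\otimes1)z_i\in V^{\otimes(N+1)}$. This tensor is symmetric in its first $N$ slots. Let $s_k$ be the transposition of slots $k$ and $N+1$. The equation $dz_i=0$ says that
$$\tau+\sum_{k\in S}s_k\tau=0,$$
where $S\subset\{1,\dots,N\}$ is the set of slots of colour $i$. By symmetry, this holds for every subset $S$ of size $n_i$.

Since $0<n_i<N$, comparing subsets shows that $s_k\tau$ is independent of $k$. Thus $s_k\tau=-\tau/n_i$. But $s_1s_2s_1$ transposes the first two slots and so fixes $\tau$. Hence $\tau=-\tau/n_i^3$, and $\tau=0$.

Summing over $i$ gives $(F\otimes1)z=0$, a contradiction. Lemma 6 finishes the proof. ∎

## 6. Proof of Theorem 3

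### The quartics

We use the equations of the dual Hesse configuration, familiar from [DST]:
$$\phi_1=x_1(x_2^3-x_3^3),\qquad\phi_2=x_2(x_3^3-x_1^3),\qquad\phi_3=x_3(x_1^3-x_2^3).$$
They have no common factor, and they are the signed maximal minors of
$$\begin{pmatrix}x_1^2&x_2^2&x_3^2\\x_2x_3&x_3x_1&x_1x_2\end{pmatrix}.$$

Use primes for the second colour. The $(2,2)$-polarization of $x_1x_2^3$ is $\frac12(x_1x_2x_2'^2+x_2^2x_1'x_2')$. Expanding shows that the $(2,2)$-polarizations of the $\phi_c$ are the signed maximal minors of
$$\begin{pmatrix}x_1x_1'&x_2x_2'&x_3x_3'\\ \frac12(x_2x_3'+x_2'x_3)&\frac12(x_3x_1'+x_3'x_1)&\frac12(x_1x_2'+x_1'x_2)\end{pmatrix}.$$
These have no common factor either, as one sees by setting $x'=x$.

In both cases the Hilbert–Burch theorem [BH, §1.4] shows that the ideal has height two, with resolution
$$0\to S(-6)^2\to S(-4)^3\to S.$$
Here $S$ is any polynomial ring containing the variables. The Koszul homology $\mathcal H_k$ of three generators of an ideal of height two vanishes for $k\ge2$ [BH, §1.6].

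Give the variables $x_i,x_i'$ degree $14$, grade the Koszul complex as before, and put $s=t^{14}$. The resolution and the Euler characteristic of the Koszul complex give
$$P(\mathcal H_0)=(1-3s^4+2s^6)P(S),\qquad P(\mathcal H_0)-tP(\mathcal H_1)=(1-s^4)^3P(S).\tag{6}$$
So $P(\mathcal H_0\oplus\mathcal H_1)/P(S)$ is the same for the patterns $(4)$ and $(2,2)$.

### The manifold

We use the Sullivan–Barge realization theorem [Su, Theorem 13.2], [Bar] in the following form. Every graded-commutative rational Poincaré duality algebra with $H^0=\mathbb Q$, $H^1=0$ and formal dimension at least $5$ and not divisible by $4$ is the cohomology of a closed simply connected smooth manifold.

Give $y_1,y_2,y_3$ weight $2$, give $x_1,x_2,x_3,\zeta$ weight $4$, and give $\xi$ weight $6$. The polynomial
$$\Phi=\sum_{c=1}^3y_c\phi_c(x)+\zeta^3\xi$$
has weight $18$. Let $H$ be the algebra of rational constant-coefficient differential operators, graded by weight, modulo the annihilator of $\Phi$. This is a Poincaré duality algebra of formal dimension $18$, with integration given by applying an operator to $\Phi$. Let $M$ be a manifold realizing it.

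The space $H^2$ has basis $\partial_{y_1},\partial_{y_2},\partial_{y_3}$. By the Hurewicz theorem and general position, three disjoint embedded 2-spheres represent a basis of $H_2(M;\mathbb Q)$. Join them by two arcs to form a connected polyhedron $\Gamma$, and put $X=M\setminus\Gamma$. This manifold is connected and orientable, and
$$A=H^*(M,\Gamma;\mathbb R)=H^{\ge4}\otimes\mathbb R.$$

The space $A^4$ has basis $\partial_{x_1},\partial_{x_2},\partial_{x_3},\partial_\zeta$. Call the dual coordinates $x_1,x_2,x_3,\zeta$ again; they have degree $14$ in $V$. The space $A^6$ is the direct sum of $\mathbb R\partial_\xi$, with coordinate $\xi$, and the span of the $\partial_{y_c}\partial_{x_i}$.

For $a=a_4+a_6+\cdots$ we have $a^4=a_4^4+4a_4^3a_6$. Its coordinates are
$$\int\partial_{y_c}a^4=24\,\phi_c(x),\qquad\int a^4=24\,(\zeta^3\xi+\psi),$$
where $\psi$ involves neither $\zeta$ nor $\xi$. Thus $\rho=4$. The $\phi_c$ cut out codimension two, so $\kappa\le3$. Theorem 1 gives $\delta_{(4)}\ne\delta_{(1,1,1,1)}$.

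Now let $\mathbf n$ be $(4)$ or $(2,2)$, and put $S=R^{\otimes m}$. The Koszul homology $\mathcal H=\mathcal H_0\oplus\mathcal H_1$ of the first three polarized forms is a module of polynomials in the copies of $\zeta$ and $\xi$, with coefficients in a module over the other variables.

The fourth polarized form is a nonzero real quartic in those copies, plus a term not involving them. Comparing top-degree terms in $\zeta,\xi$ shows that it acts injectively on $\mathcal H$. It has cohomological degree $54$, so
$$\delta_{\mathbf n}=P(\operatorname{Sym}W_0)\,(1-t^{54})\,\frac{P(\mathcal H)}{P(S)}.$$
By (6), $\delta_{(4)}=\delta_{(2,2)}$. ∎
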